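# A gap argument for the noetherianity of half-bounded Balmer spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that the Balmer spectrum of $\mathbf D^-_{\rm fg}(R)$ is noetherian if and only if $R$ is artinian, with analogues for schemes and finite groups. We deduce all three criteria from one elementary lemma on direct sums with large gaps between their degrees. The proof uses no valuation rings and no classification theorem. It also shows that these spectra are either finite or have at least $2^{2^{\aleph_0}}$ points.

## 1. Results

Let $R$ be a commutative noetherian ring. Write $H_n=H^{-n}$. The category $\mathbf D^-_{\rm fg}(R)$ consists of the complexes whose homology modules $H_n$ are finitely generated and vanish for $n\ll0$. We define $\mathbf D^-_{\rm Coh}(X)$ and $\mathbf D^-_{\rm fg}(RG)$ in the same way. The symbol $\otimes$ denotes the derived tensor product. For $RG$ it is taken over $R$, with the diagonal action.

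**Theorem 1** (Zhu [Z, Corollaries 2.5 and 5.1, Theorem 4.3]).

(a) *$\operatorname{Spc}\mathbf D^-_{\rm fg}(R)$ is noetherian if and only if $R$ is artinian.*

(b) *For a nonempty noetherian scheme $X$, $\operatorname{Spc}\mathbf D^-_{\rm Coh}(X)$ is noetherian if and only if $\dim X=0$.*

(c) *For a finite group $G$, $\operatorname{Spc}\mathbf D^-_{\rm fg}(RG)$ is noetherian if and only if $R$ is artinian and $|G|\in R^\times$.*

**Previous work.** Matsui and Takahashi proved the "if" part of (a) [MT, Theorem 6.5]. Matsui showed that noetherianity forces $\operatorname{Spec}R$ to be finite [M, Theorem 3.1]. Sanders and Zhang computed the spectrum over a discrete valuation ring (DVR) by classifying its principal radical ideals [SZ].

To my knowledge, [Z] contains the only previous proof of Theorem 1. For (a), it maps $R$ to a DVR, lifts the ideals in the Sanders–Zhang classification, and so embeds the spectrum of the DVR. For (b), it adds the localization theorems of Gabriel and Miyachi. For (c), it proves a separate growth theorem, applies it to a cyclic subgroup, and transfers the result by induction and the Mackey formula.

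**What is new.** Sections 2 and 3 give a direct proof of Theorem 1 that uses none of these results. For a nonartinian ring, with $\mathfrak m$ a maximal ideal of positive height, we show that the complexes
$$\bigoplus_{i\ge1,\ 2^j\mid i}(R/\mathfrak m^{i!})[i!]\qquad(j=0,1,2,\dots)$$
have strictly decreasing supports. The same lemma handles schemes and groups. It also gives a stronger conclusion.

**Theorem 2.** *Each spectrum in Theorem 1 is either finite or contains $2^{2^{\aleph_0}}$ pairwise incomparable primes.*

For a DVR, [SZ] gives the lower bound $2^{\aleph_0}$ on the number of primes.

The introduction of [Z] also displays two abstract growth theorems. We do not need them, but the appendix gives short proofs of both in full generality. We do not treat the relative and bounded-below results of [Z].

**Borrowed ideas.** Measuring a complex by the Loewy lengths of its homology comes from [MT, §7] and [SZ], where it is done over a DVR. Descending chains of subsums appear in [M]. The use of annihilation by powers of a cohomology class comes from [Z].

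**Conventions.** "Ideal" means thick tensor ideal, and $\langle B\rangle$ is the ideal generated by $B$. The support $\operatorname{supp}B$ is the closed set of primes not containing $B$. The radical of an ideal is the intersection of the primes containing it [B, Lemma 4.2]. Hence
$$\operatorname{supp}A\subseteq\operatorname{supp}B\iff A^{\otimes r}\in\langle B\rangle\text{ for some }r\ge1.\tag{1}$$
This is the only result of tensor triangular geometry used for Theorem 1.

## 2. The gap lemma

A *size* on a tensor triangulated category is a function $e$ from objects to $\{0,1,\dots,\infty\}$ such that

- $e(Z')\le e(Z)$ if $Z'$ is a retract of $Z$;
- $e(Z)\le e(Z')+e(Z'')$ for every triangle $Z'\to Z\to Z''\to Z'[1]$.

For an ideal $I$ of a commutative ring and a module $N$, put $\ell_I(N)=\inf\{a\ge0:I^aN=0\}$. If $N'\to N\to N''$ is exact, then $\ell_I(N)\le\ell_I(N')+\ell_I(N'')$. So $\ell_I\circ h$ is a size for every homological or cohomological functor $h$ with values in modules.

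**Lemma 3.** *Let $e_i$ be sizes and $b_i$ positive numbers, where $i$ runs through an infinite set of positive integers. Suppose that $e_i(B\otimes Y)=O(b_i)$ as $i\to\infty$, for each object $Y$. If $\operatorname{supp}A\subseteq\operatorname{supp}B$, then $e_i(A^{\otimes r})=O(b_i)$ for some $r\ge1$.*

*Proof.* Consider the objects $Z$ such that $e_i(Z\otimes Y)=O(b_i)$ for each $Y$. This class is closed under retracts and extensions because the $e_i$ are sizes. It is closed under shifts and tensoring because $Y$ is arbitrary. So it is an ideal containing $B$, and by (1) it contains some $A^{\otimes r}$. Take $Y=\mathbf 1$. ∎

**Lemma 4** (gap lemma). *Let $\mathcal K$ be one of the categories in Theorem 1. Suppose there are sizes $e_n$ $(n\in\mathbb Z)$, and objects $P_a$ $(a\ge1)$ with no homology in negative degrees, such that:*

- **(H1)** *$e_n(Z)\le e_{n+1}(Z)$ and $e_{n+1}(Z[1])=e_n(Z)$. Also $e_n(Z)=0$ if $H_j(Z)=0$ for all $j\le n$.*
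- **(H2)** *$e_n(P_a\otimes Y)\le a$ for all $n$ and $Y$.*
- **(H3)** *$e_a(P_a^{\otimes r})\ge a/2$ for all $r\ge1$.*

*For a set $S$ of positive integers, put*
$$M_S=\bigoplus_{i\in S}P_{i!}[i!].$$
*If $S\setminus T$ is infinite, then $\operatorname{supp}M_S\not\subseteq\operatorname{supp}M_T$. In particular, $\operatorname{Spc}\mathcal K$ is not noetherian.*

*Proof.* Only finitely many summands contribute to each homology module, so $M_S\in\mathcal K$. Put $w_i=(i+1)!/2$, and let $i\to\infty$ in $S\setminus T$.

Fix $Y$, with no homology below degree $-c$. Since $i\notin T$, we can write $M_T=M'\oplus M''$, where $M'$ collects the indices below $i$ and $M''$ those above $i$. The object $M''\otimes Y$ has no homology below degree $(i+1)!-c$, which exceeds $w_i$ for large $i$. So (H1) and (H2) give
$$e_{w_i}(M_T\otimes Y)\le 1!+\dots+(i-1)!\le2\,(i-1)!\qquad(i\gg0).$$

Fix $r\ge1$. Since $i\in S$, the object $P_{i!}^{\otimes r}[r\cdot i!]$ is a summand of $M_S^{\otimes r}$. For large $i$ we have $(r+1)\,i!\le w_i$. So (H1) and (H3) give
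$$e_{w_i}(M_S^{\otimes r})\ge i!/2\qquad(i\gg0).$$

As $i!$ is not $O((i-1)!)$, Lemma 3 shows that $\operatorname{supp}M_S\not\subseteq\operatorname{supp}M_T$.

Finally, let $S_j$ be the set of positive multiples of $2^j$. Then $M_{S_{j+1}}$ is a summand of $M_{S_j}$, and $S_j\setminus S_{j+1}$ is infinite. So the closed sets $\operatorname{supp}M_{S_j}$ strictly decrease. ∎

## 3. Proof of Theorem 1

### (a) Rings

Suppose $R$ is not artinian, and choose a maximal ideal $\mathfrak m$ of positive height. By Nakayama's lemma, $\mathfrak m^{a-1}\ne\mathfrak m^a$ for all $a\ge1$. Put
$$e_n(Z)=\ell_{\mathfrak m}\Big(\bigoplus_{j\le n}H_j(Z)\Big),\qquad P_a=R/\mathfrak m^a.\tag{2}$$
Condition (H1) is clear. Condition (H2) holds because $P_a\otimes Y$ is represented by a complex of $R/\mathfrak m^a$-modules. Condition (H3) holds because $H_0(P_a^{\otimes r})=R/\mathfrak m^a$. By Lemma 4, the spectrum is not noetherian.

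Conversely, let $R=R_1\times\dots\times R_t$, where $R_i$ is artinian local with residue field $\kappa_i$. Let $\mathcal I$ be an ideal, and suppose $Z\in\mathcal I$ has $R_i\otimes Z\ne0$. Nakayama's lemma, applied to the lowest nonzero homology of $R_i\otimes Z$, gives $\kappa_i\otimes Z\neq0$. This complex of vector spaces has a shift of $\kappa_i$ as a summand. So $\kappa_i\in\mathcal I$, and then $R_i\in\mathcal I$ because $R_i$ has finite length. Since $Z=\bigoplus_iR_i\otimes Z$, the ideal $\mathcal I$ is generated by the $R_i$ that it contains. Thus there are finitely many ideals, and the spectrum is finite. ∎

### (b) Schemes

If $\dim X=0$, then $X$ is the spectrum of an artinian ring, and (a) applies.

Otherwise, choose a closed point $x$ with $\dim\mathcal O_{X,x}>0$, and let $\mathcal J$ be its ideal sheaf. Put $P_a=\mathcal O_X/\mathcal J^a$, and define $e_n(Z)$ by applying (2) to the stalk $Z_x$. Taking stalks is exact and commutes with $\otimes$. So (H1)–(H3) follow from the case of the ring $\mathcal O_{X,x}$, and Lemma 4 applies. ∎

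### (c) Groups

We use a standard observation. Let $\kappa$ be a field, $H$ a finite group and $W$ a complex of $\kappa H$-modules. The map $g\otimes w\mapsto g\otimes g^{-1}w$ turns the diagonal action on $\kappa H\otimes_\kappa W$ into the action on the first factor alone. Complexes of vector spaces split, so in the derived category
$$\kappa H\otimes_\kappa W\text{ is a direct sum of shifts of }\kappa H.\tag{3}$$

*Suppose $R$ is artinian and $|G|\in R^\times$.* Argue as in (a), giving $R_i$ and $\kappa_i$ the trivial action. If $Z\in\mathcal I$ and $R_i\otimes Z\ne0$, then $\kappa_iG\otimes Z\ne0$, so $\kappa_iG\in\mathcal I$ by (3). By averaging, $\kappa_i$ is a summand of $\kappa_iG$. Hence $R_i\in\mathcal I$, and again there are finitely many ideals.

*Suppose $R$ is not artinian.* Apply Lemma 4 to (2), with the trivial action on $P_a$.

*Suppose $|G|\notin R^\times$.* Choose a maximal ideal containing $|G|$. Its residue field $\kappa$ has characteristic $p$ dividing $|G|$. Choose a subgroup $C$ of order $p$ and a nonnilpotent class $u\in H^2(C,\kappa)$, for instance the periodicity class. Put
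$$h^j(Z)=\operatorname{Hom}_{\mathbf D(\kappa C)}(\kappa\otimes Z,\kappa[j]),\qquad e_n(Z)=\ell_{(u)}\big(h^*(Z)/h^{>n}(Z)\big),\tag{4}$$
where $h^*=\bigoplus_jh^j$ and $u$ acts by composition. Exactness is checked degree by degree, so $h^*/h^{>n}$ is a cohomological functor to $\kappa[u]$-modules. Thus $e_n$ is a size. If $Z$ has no homology in degrees $\le n$, then $h^j(Z)=0$ for $j\le n$. The other parts of (H1) are clear.

Let $L\to R$ be a resolution by finitely generated free $RG$-modules, and let $P_a$ be the subcomplex
$$P_a=(L_{a-1}\to\dots\to L_0).$$
Each $L_j$ is free over $RC$. By (3), $\kappa\otimes L_j\otimes Y$ is therefore a sum of shifts of $\kappa C$. Since $\operatorname{Ext}^*_{\kappa C}(\kappa C,\kappa)$ is concentrated in degree $0$, the class $u$ kills $h^*(L_j\otimes Y)$. Now $P_a\otimes Y$ is an iterated extension of the $a$ objects $L_j[j]\otimes Y$, each of size at most $1$. This proves (H2).

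The subcomplex $P_a^{\otimes r}\subseteq L^{\otimes r}\simeq R$ contains all terms of degree less than $a$. Hence
$$H^j(C,\kappa)=h^j(R)\longrightarrow h^j(P_a^{\otimes r})$$
is injective for $j<a$. So $u^b$ does not kill the image of $1$ when $2b<a$. This proves (H3), and Lemma 4 applies. ∎

## 4. Proof of Theorem 2

By Section 3, either the spectrum is finite or Lemma 4 applies. Assume the latter, and let $\mathcal F$ be a nonprincipal ultrafilter on the positive integers. The ideals $\langle M_T\rangle$ with $T\notin\mathcal F$ form a directed family. Let $\mathcal I$ be their union.

No product $M_{S_1}\otimes\dots\otimes M_{S_r}$ with all $S_j\in\mathcal F$ lies in $\mathcal I$. Otherwise $\operatorname{supp}M_S\subseteq\operatorname{supp}M_T$ for $S=\bigcap_jS_j$ and some $T\notin\mathcal F$. But $S\setminus T$ belongs to $\mathcal F$ and so is infinite, contradicting Lemma 4.

An ideal disjoint from a $\otimes$-multiplicative class lies in a prime disjoint from that class [B, Lemma 2.2]. So there is a prime $\mathcal P_{\mathcal F}$ with
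$$M_S\notin\mathcal P_{\mathcal F}\iff S\in\mathcal F.$$
Distinct ultrafilters are incomparable, hence so are these primes. There are $2^{2^{\aleph_0}}$ nonprincipal ultrafilters [P]. ∎

For countable $R$ the bound is exact, since $\mathbf D^-_{\rm fg}(RG)$ then has at most $2^{\aleph_0}$ isomorphism classes of objects.

## Appendix. The two growth theorems of [Z]

Nothing above depends on this appendix. Let $\mathcal U$ be a tensor triangulated category with countable coproducts preserved by $\otimes$. Let $\mathcal K\subseteq\mathcal U$ be an essentially small thick tensor subcategory containing $\bigoplus_{n\ge0}\mathbf 1[n]^{d_n}$ for all finite $d_n$. Write $\mathbb N=\{0,1,\dots\}$.

We use three further general facts from [B].

- Taking supports identifies the lattice of radical ideals with the lattice of unions of supports of objects (Theorem 4.10).
- The quasi-compact open sets are the complements of supports of objects (Proposition 2.14).
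- Every support datum is the pullback of $\operatorname{supp}$ along a unique continuous map to the spectrum (Theorem 3.2).

### A.1. Endomorphisms of degree zero

Fix $s\in\operatorname{End}(\mathbf 1)$. For a nondecreasing function $f:\mathbb N\to\mathbb Z_{>0}$, put
$$K_f=\bigoplus_{n\ge0}\operatorname{Cone}(s^{f(n)})[n],\qquad J_f=\sqrt{\langle K_f\rangle}.$$
Write $f\le_\mu g$ if, for some integers $A\ge1$ and $k\ge0$, we have $f(n)\le A\,g(2^kn)$ for all large $n$. After increasing $A$, this holds for all $n$.

**Theorem 5** (Zhu).

(a) *If $f\le_\mu g$, then $J_f\subseteq J_g$. Moreover, $J_f\vee J_g=J_{\max(f,g)}$ and $J_f\cap J_g=J_{\min(f,g)}$ for all $f,g$.*

(b) *Let $V$ be a DVR with uniformizer $\pi$. Let $F:\mathcal K\to\mathcal D=\mathbf D^-_{\rm fg}(V)$ be an exact symmetric monoidal functor that preserves the coproduct $\bigoplus_{n\ge0}\mathbf 1[n]$. Suppose $F(s)=\varepsilon\pi^c$ with $\varepsilon\in V^\times$ and $c>0$. Then $J_f\subseteq J_g$ if and only if $f\le_\mu g$. The map $\mathcal I\mapsto\sqrt{\langle F\mathcal I\rangle}$ on radical ideals has a section preserving arbitrary joins and finite meets. The map $\operatorname{Spc}(F)$ has a spectral retraction.*

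The objects and diagonal maps below are those of [SZ] and [Z]. We shorten the argument by working modulo one prime at a time.

*Proof.* A *graded set* is a set $\Lambda$ with a degree map $|\cdot|:\Lambda\to\mathbb N$ that has finite fibres. Products are graded by the sum of the degrees. Put $Q_\Lambda=\bigoplus_\lambda\mathbf 1[|\lambda|]$. For $a:\Lambda\to\mathbb N$, let $\delta_a$ be the diagonal endomorphism $(s^{a(\lambda)})$ of $Q_\Lambda$. Its cone is $K_a=\bigoplus_\lambda\operatorname{Cone}(s^{a(\lambda)})[|\lambda|]$.

Fix a prime $\mathcal P$. Call $a$ *small* if $K_a\in\mathcal P$, that is, if $\delta_a$ is invertible in $\mathcal K/\mathcal P$. There are three rules.

(i) *Sums of small functions are small, and so is any function bounded above by a small one.* Indeed $\delta_{a+b}=\delta_a\delta_b=\delta_b\delta_a$, and commuting factors of an isomorphism are isomorphisms.

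(ii) *If $a$ is small on $\Lambda$ and $(\varphi,\psi):\Lambda'\to\Lambda\times\Gamma$ is a degree-preserving injection of graded sets, then $a\circ\varphi$ is small.* Indeed $K_{a\circ\varphi}$ is a summand of $K_a\otimes Q_\Gamma$.

(iii) *If $m(\lambda,\lambda')=\min(a(\lambda),b(\lambda'))$ is small on $\Lambda\times\Lambda'$, then $a$ or $b$ is small.* Indeed $K_a\otimes K_b$ is the cone of the diagonal endomorphism $(s^{\max(a(\lambda),b(\lambda'))})$ of $K_m$, and $\mathcal P$ is prime.

**Claim.** *If a nondecreasing $g$ is small on $\mathbb N$, then $\lambda\mapsto g(\lfloor t|\lambda|\rfloor)$ is small on every graded set $\Lambda$, for $t=\frac12,1,2,4,\dots$.*

For $t=\frac12$, apply (ii) to $\lambda\mapsto(\lfloor|\lambda|/2\rfloor,\lambda)\in\mathbb N\times\Gamma$, where $\Gamma$ is $\Lambda$ regraded by $\lceil|\lambda|/2\rceil$. To pass from $t$ to $2t$, apply (i) and (iii) to the inequality
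$$\min\big(g(2t|\lambda|),\,g(2t|\lambda'|)\big)\le g\big(\lfloor t(|\lambda|+|\lambda'|)\rfloor\big)$$
on $\Lambda\times\Lambda$. This proves the claim.

(a) If $f\le_\mu g$ and $g$ is small, then $f$ is small by the claim and (i). By (i), $\max(f,g)$ is small exactly when $f$ and $g$ both are, and $h=\min(f,g)$ is small if one of them is. Conversely, suppose $h$ is small. Since $\min(f(i),g(j))\le h(i+j)$, the claim, (i) and (iii) show that $f$ or $g$ is small. As $\mathcal P$ was arbitrary, (a) follows.

(b) Everything above applies to $(\mathcal D,\pi)$. There we write $T_a$ for $K_a$. We first reprove the Sanders–Zhang classification of supports in $\mathcal D$.

Since $V$ is a principal ideal domain, a nonzero $E\in\mathcal D$ is a sum of shifts of cyclic modules. If one of them is $V$, then $\operatorname{supp}E=\operatorname{Spc}\mathcal D$. Otherwise, after a shift, $E=T_a$ for a positive function $a$ on a graded set $\Lambda$ with an element of degree $0$. Let $f(n)=\max_{|\lambda|\le n}a(\lambda)$, attained at $\lambda_n$. If $f$ is small, so is $a$, by the claim and (i). If $a$ is small, so is $f$, by (ii) applied to $n\mapsto(\lambda_n,n-|\lambda_n|)\in\Lambda\times\mathbb N$. Hence $\operatorname{supp}E=\operatorname{supp}T_f$.

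Each set $\operatorname{supp}T_f$ is nonempty, because $H_0(T_f^{\otimes r})\ne0$ for all $r$. It is proper, because the objects of $\langle T_f\rangle$ have torsion homology.

Suppose $\operatorname{supp}T_f\subseteq\operatorname{supp}T_g$. For the sizes (2) and each $Y$, we have $e_n(T_g\otimes Y)\le g(2n)$ for $n\gg0$, since only summands of index at most $2n$ contribute. Lemma 3 gives an $r$ with
$$f(n)\le e_{rn}(T_f^{\otimes r})=O(g(2rn)).$$
So $f\le_\mu g$.

Now put $\theta=\operatorname{Spc}(F)$. Applying $F$ to $\delta_f$ gives $F(K_f)\cong T_{cf}$, so
$$\theta^{-1}(\operatorname{supp}K_f)=\operatorname{supp}T_{cf}=\operatorname{supp}T_f.$$
Thus $J_f\subseteq J_g$ implies $f\le_\mu g$.

By (a), the sets $\varnothing$, $\operatorname{Spc}\mathcal K$ and $\operatorname{supp}K_f$ form a lattice under union and intersection. The preceding paragraphs show that $\theta^{-1}$ maps it bijectively onto the lattice of supports of objects of $\mathcal D$. Let $\sigma$ be the inverse isomorphism. Then $E\mapsto\sigma(\operatorname{supp}E)$ is a support datum. So there is a continuous map $\rho:\operatorname{Spc}\mathcal K\to\operatorname{Spc}\mathcal D$ with $\rho^{-1}(\operatorname{supp}E)=\sigma(\operatorname{supp}E)$.

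The map $\rho$ is spectral because it pulls supports back to supports. Also $\rho\theta=\mathrm{id}$, because $(\rho\theta)^{-1}$ fixes every support. On unions of supports, $\mathcal I\mapsto\sqrt{\langle F\mathcal I\rangle}$ is the map $\theta^{-1}$, and $\rho^{-1}$ is the required section. ∎

### A.2. Classes of positive degree

**Theorem 6** (Zhu). *Suppose $\mathcal K$ has a $t$-structure with $\mathcal K=\bigcup_b\mathcal K^{\le b}$, with $\mathbf 1$ in the heart, and with $\mathcal K^{\le a}\otimes\mathcal K^{\le b}\subseteq\mathcal K^{\le a+b}$. Let $u:\mathbf 1\to\mathbf 1[q]$ be nonnilpotent, with $q>0$ even. Put $P_a=\operatorname{Cone}(u^a)[-1]$, and assume $u^a\otimes P_a=0$ for all $a\ge1$. Let*
$$E_\alpha=\bigoplus_{i\ge0}P_{\lfloor(i+1)^\alpha\rfloor}[i].$$
*Then $\sqrt{\langle E_\alpha\rangle}\subsetneq\sqrt{\langle E_\beta\rangle}$ for $0<\alpha<\beta<1$. In particular, $\operatorname{Spc}\mathcal K$ is not noetherian.*

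*Proof.* Put $a_i=\lfloor(i+1)^\alpha\rfloor$ and $b_i=\lfloor(i+1)^\beta\rfloor$. For a sequence $x$ in $\mathbb N$, put $Q(x)=\bigoplus_i\mathbf 1[i+qx_i]$. Powers of $u$ give diagonal maps
$$Q(0)\to Q(a)\to Q(b)\to Q(a+b).$$
The cone of $Q(0)\to Q(b)$ is $E_\beta[1]$. The cone of $Q(a)\to Q(a+b)$ is a summand of $E_\beta[1]\otimes Q(0)$. So both composites are invertible modulo $\langle E_\beta\rangle$. Hence the middle map is invertible there, and so is the first. The cone of the first map is $E_\alpha[1]$, so $E_\alpha\in\langle E_\beta\rangle$.

For strictness, define $e_n$ as in (4), using $h^j(Z)=\operatorname{Hom}(Z,\mathbf 1[j])$ and the ring $\mathbb Z[u]$. For $m\ge1$ we have $P_m\in\mathcal K^{\le0}$, and $u^m$ kills $h^*(P_m\otimes Y)$. If $Y\in\mathcal K^{\le c}$, only the summands of $E_\alpha\otimes Y$ with $i\le n+c$ contribute to $h^j$ for $j\le n$. Thus $e_n(E_\alpha\otimes Y)=O(n^\alpha)$.

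The map $P_m^{\otimes r}\to\mathbf 1$ is a composite of maps with cones $P_m^{\otimes k}[qm]\in\mathcal K^{\le-qm}$, for $0\le k<r$. So $h^j(\mathbf 1)\to h^j(P_m^{\otimes r})$ is injective for $j<qm$. As $u^{m-1}\ne0$, this gives $e_{qm}(P_m^{\otimes r})\ge m$. Since $P_{b_i}^{\otimes r}[ri]$ is a summand of $E_\beta^{\otimes r}$,
$$e_{ri+qb_i}(E_\beta^{\otimes r})\ge b_i.$$
Here $ri+qb_i=O(i)$ and $b_i\sim i^\beta$. So $e_n(E_\beta^{\otimes r})$ is not $O(n^\alpha)$ for any $r$. By Lemma 3, $\operatorname{supp}E_\beta\not\subseteq\operatorname{supp}E_\alpha$. ∎
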